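\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage{times}
\usepackage{bbm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{exe}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Independent experts agree at logarithmic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent Let $X$ and $Y$ be the opinions of two experts about the probability of an event, based on independent sources of information. We prove that there is always a conversation which reveals only $O(\log(1/\eps))$ bits of information and after which the updated opinions satisfy
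$$\E(X-Y)^2\le \eps^2 .$$
As an application we show that the experts can reach such an agreement on $N$ independent questions by exchanging $O(N\log(1/\eps)+\eps^{-2}\log^2(1/\eps))$ bits in total. The order $\log(1/\eps)$ per question is optimal in both results, and it replaces the order $\eps^{-2}$ given by Aaronson's agreement theorem.
\end{abstract}

\section{Introduction}

Let $A$ be an event in a probability space $(\Omega,\mathcal{F},\Pb)$, and let the $\sigma$-fields $\G,\Hh\subset\mathcal{F}$ describe the knowledge of two experts. Their opinions
$$X=\E(\mathbbm{1}_A|\G), \ \ \ \ \ Y=\E(\mathbbm{1}_A|\Hh)$$
form a coherent vector in the sense of \cite{DDM}. Such opinions can be very far apart. For $\delta\in(\frac12,1]$, Burdzy and Pal \cite{BPal} found that the largest possible value of $\Pb(|X-Y|\ge\delta)$ is $\frac{2(1-\delta)}{2-\delta}$. If $\G$ and $\Hh$ are independent, then the largest value is $2\delta(1-\delta)$. This was conjectured by Burdzy and Pitman \cite{BPit} and proved by Cichomski and Petrov \cite{CP}, who counted high degree differences in bipartite graphs.

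These results concern experts who do not talk to each other. In this paper we ask how much they have to tell each other for the disagreement to disappear. A \emph{conversation} is a random sequence of bits of bounded length. At each step the previous bits determine whether the conversation stops and, if not, who speaks. The speaker chooses the next bit with a fresh private coin, whose bias depends on the previous bits and on the speaker's own $\sigma$-field. We write $\Pi$ for the transcript. The experts remember all of it, so their final opinions are
$$X_\Pi=\E(\mathbbm{1}_A|\G,\Pi), \ \ \ \ \ Y_\Pi=\E(\mathbbm{1}_A|\Hh,\Pi).$$

By the theorems of Aumann \cite{Aum} and of Geanakoplos and Polemarchakis \cite{GP}, experts on a finite space who keep announcing their opinions will eventually agree. Aaronson \cite{Aar} made this quantitative: whatever the size of $\Omega$, a conversation of $O(1/(\delta\eps^2))$ bits suffices to obtain $\Pb(|X_\Pi-Y_\Pi|>\eps)\le\delta$. He showed that repeated announcement of opinions may really need almost $\eps^{-2}$ bits, and asked whether his bound is tight for general conversations. His lower bound for those is only of order $\log(1/\eps)$, and comes from an example with independent experts. The upper bound was later recovered under weaker rationality assumptions \cite{CGGR}, and agreement was related to accuracy in \cite{FNW}.

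We answer Aaronson's question for independent experts under two standard measures of cost, and in both cases the lower bound gives the true order. The first measure is the \emph{information cost} \cite{CSWY}, that is, the mutual information
$$\mathcal{I}(\Pi)=I(\Pi\,;\,\G\vee\Hh)$$
between the transcript and the knowledge of the experts. We measure it in natural units. It never exceeds the length of the conversation, and we know of no published bound for it better than the one implied by \cite{Aar}. Throughout the paper $\eps\in(0,\frac12]$, and $C$ denotes an absolute constant.

\begin{thm}\label{info} For every event $A$ and all independent $\sigma$-fields $\G,\Hh$ there is a conversation such that
$$\E(X_\Pi-Y_\Pi)^2\le\eps^2 \ \ \ \ \text{and} \ \ \ \ \mathcal{I}(\Pi)\le C\log(1/\eps).$$
\end{thm}

Thus, up to a constant factor, reaching an agreement discloses no more than stating a single number with precision $\eps$. By Chebyshev's inequality, an information cost of $O(\log\frac{1}{\eps\delta})$ is enough for $\Pb(|X_\Pi-Y_\Pi|>\eps)\le\delta$, so the improvement is exponential in both parameters.

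The second measure is the number of bits per question when many questions are discussed together. Here we allow public coins. They are included in $\Pi$, but do not count towards its length.

\begin{thm}\label{many} Let $(A_i,\G_i,\Hh_i)$, $1\le i\le N$, be mutually independent triples, with $\G_i$ independent of $\Hh_i$ for each $i$. Suppose that the experts know $\G=\bigvee_i\G_i$ and $\Hh=\bigvee_i\Hh_i$, respectively. Then there is a conversation of length at most
\begin{equation}\label{length} C\Big(N\log(1/\eps)+\eps^{-2}\log^2(1/\eps)\Big)\end{equation}
such that, for every $i$,
$$\E\Big(\Pb(A_i|\G,\Pi)-\Pb(A_i|\Hh,\Pi)\Big)^2\le\eps^2.$$
\end{thm}

The triples need not have the same law. Treating them one by one with the method of \cite{Aar} gives a bound of order $N\eps^{-2}$, whereas in (\ref{length}) the quadratic term is paid only once. If the conclusion is required only on average over $i$, then the public coins can be removed by fixing their outcome. Example \ref{sharp} shows that the order $\log(1/\eps)$ cannot be lowered in either theorem.

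The two theorems leave some questions untouched. We do not treat dependent $\sigma$-fields, and we do not determine the number of bits needed for a single question. For independent experts, our results show that a superlogarithmic lower bound for that number could not come from information cost, and could not be additive over questions.

Our method and the plan of the paper are as follows. As in \cite{CP}, we regard the opinions as degrees in a bipartite graph. Let $U,V$ be finite sets, let $f:U\times V\to[0,1]$ be edge weights, and let $p,q$ be strictly positive probability vectors on $U$ and $V$. Define the degrees and their variances by
$$x(u)=\sum_{v}q(v)f(u,v), \ \ \ \ y(v)=\sum_u p(u)f(u,v), \ \ \ \ S=\Var_p x, \ \ \ \ T=\Var_q y.$$
The two degree functions have the same mean, and hence
\begin{equation}\label{ST}\sum_{u,v}p(u)q(v)\big(x(u)-y(v)\big)^2=S+T.\end{equation}
A message changes the weights on one side of the graph. The known proofs bound the growth of $\E X^2$ and $\E Y^2$, which gives an additive gain at each step. We obtain a multiplicative gain from the potential
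$$\Phi(p,q)=(S+\lambda T)^{1/4}+(\lambda S+T)^{1/4}, \ \ \ \ \ \lambda=10^{-4}.$$

\begin{thm}\label{graph} There is an absolute constant $c>0$ with the following property. Put $D=\max(S,T)$. Either there is a function $g:U\to[-\frac12,\frac12]$ with $\E_p\, g=0$, $\E_p\, g^2\le D$ and
$$\frac12\Big[\Phi\big((1+g)p,q\big)+\Phi\big((1-g)p,q\big)\Big]\le(1-cD)\,\Phi(p,q),$$
or there is a function on $V$ with the corresponding properties with respect to $q$.
\end{thm}

The idea is a dichotomy. Suppose that the opinion of the second expert is the more variable one. Either he can disclose a part of it while hardly affecting the opinion of the first expert, or, by duality, she holds information which rescales his deviation from the mean. In the latter case her message multiplies most of this deviation by a random factor $1\pm t$. This increases the expected variance, but decreases its expected fourth root.

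Viewing a conversation as a martingale that moves one coordinate at a time goes back to Aumann and Hart \cite{AH}. Conversations made of many weak messages are familiar in information complexity \cite{MI,BGPW}, linear tilts of a measure are the basis of Eldan's stochastic localization \cite{Eld}, and noisy messages already appear in \cite{Aar}. The new ingredient here is the dichotomy above, together with a potential that gains in both of its cases. We prove Theorem \ref{graph} in Section 2 and iterate it in Section 3 to obtain Theorem \ref{info}. Section 4 contains the proof of Theorem \ref{many}. No attempt is made to optimize the constants.

\section{Degree variances in weighted bipartite graphs}

We keep the notation of Theorem \ref{graph}. There is nothing to prove if $D=0$, so by symmetry we may assume that
$$T\ge S \ \ \ \ \text{and} \ \ \ \ D=T>0.$$
Let $m$ be the common mean of $x$ and $y$, and put $\xi=x-m$, $\eta=y-m$. Denote by $L^2_0(p)$ and $L^2_0(q)$ the Hilbert spaces of functions with mean zero, and write $\|\cdot\|$ for the norm in either of them. Define $M:L_0^2(q)\to L_0^2(p)$ by
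$$(Mh)(u)=\sum_v q(v)f(u,v)h(v)-\sum_{u',v}p(u')q(v)f(u',v)h(v).$$
The adjoint $M^*$ is given by the same formula with the two sides exchanged. Up to additive constants, replacing $q$ by $(1+h)q$ changes $x$ into $x+Mh$, and replacing $p$ by $(1+g)p$ changes $y$ into $y+M^*g$.

Since $h$ has mean zero, we may replace $f$ by $f-\frac12$ in the definition of $Mh$. Each of the two sums is then at most $\frac12\|h\|$ in absolute value. The same applies to $M^*$, so
\begin{equation}\label{sup}\|Mh\|_\infty\le\|h\|, \ \ \ \ \ \|M^*g\|_\infty\le\|g\|.\end{equation}

We first split $\eta$ into a part that the first expert can rescale and a part that the second expert can safely disclose. Let $\kappa=10^{-6}$.

\begin{lemma}\label{split} There is an orthogonal decomposition $\eta=\eta_0+\eta_1$ in $L^2_0(q)$ such that:
\begin{enumerate}
\item $\eta_1=M^*g_1$ for some $g_1\in L^2_0(p)$ with $\|g_1\|^2\le1/\kappa$ and $\|g_1\|_\infty\le 1/(\kappa\sqrt T)$,
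\item $\|M\eta_0\|^2\le\kappa T\|\eta_0\|^2$ and $\|\eta_0\|_\infty\le 1+\kappa^{-1/2}$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof}: Let $\eta_1$ be the orthogonal projection of $\eta$ onto the span of the eigenvectors of $M^*M$ with eigenvalues greater than $\kappa T$, and let $\eta_0=\eta-\eta_1$. The bound on $\|M\eta_0\|$ is immediate. Choose $w$ in the same span with $M^*Mw=\eta_1$, and put $g_1=Mw$. As $\|\eta_1\|^2\le T$, we have
$$\|w\|\le\frac{\|\eta_1\|}{\kappa T}\le\frac1{\kappa\sqrt T}, \ \ \ \ \ \|g_1\|^2=\langle w,\eta_1\rangle\le\frac1\kappa.$$
Now (\ref{sup}) gives $\|g_1\|_\infty\le\|w\|$ and $\|\eta_1\|_\infty\le\|g_1\|\le\kappa^{-1/2}$. Since $|\eta|\le1$, the last claim follows. \qed

\begin{lemma}\label{root} If $r>0$, $|d|\le r/100$ and $b\ge0$, then
$$\frac12\Big[(r+d+b)^{1/4}+(r-d+b)^{1/4}\Big]\le r^{1/4}-\frac{3}{32}\,r^{-7/4}d^2+0.253\,r^{-3/4}\,b.$$
\end{lemma}
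\noindent\textit{Proof}: By concavity, adding $b$ increases $(r\pm d)^{1/4}$ by at most $\frac14(0.99\,r)^{-3/4}b\le0.253\,r^{-3/4}b$. It remains to consider $b=0$. In the binomial series of $(1+z)^{1/4}$ the coefficient of $z^2$ is $-\frac3{32}$, and the coefficients of all higher even powers are negative. The odd powers cancel in the average. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{graph}}: We regard $\Phi$ as a function of the pair $(S,T)$. It is concave, increasing in each variable, and homogeneous of degree $\frac14$. Put
$$r_1=\frac{\lambda S+T}{T}\in[1,1+\lambda], \ \ \ \ \ r_2=\frac{S+\lambda T}{T}\in[\lambda,1+\lambda],$$
so that $\Phi=T^{1/4}(r_1^{1/4}+r_2^{1/4})\le 3T^{1/4}$. Let $\gamma=10^{-13}$ and $\theta=\|\eta_1\|^2/T$. In each of the two cases below, $S^\pm$, $T^\pm$ and $\Phi^\pm$ denote the values for the two new pairs of weights.

\medskip
\noindent\textit{Case 1: $\theta\ge0.99$.} Take $t=\gamma\sqrt T$ and $g=tg_1$. By Lemma \ref{split},
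$$\|g\|_\infty\le\gamma/\kappa=10^{-7}, \ \ \ \ \ \|g\|^2\le\gamma^2T/\kappa\le T,$$
so $g$ is admissible. Passing from $p$ to $(1\pm g)p$ changes $y$ into $y\pm t\eta_1$, up to a constant, and leaves $x$ unchanged. A variance is at most the second moment about any point. Therefore
$$T^\pm=T(1\pm2\theta t+\theta t^2), \ \ \ \ \ S^\pm\le \E_p\big[(1\pm g)\xi^2\big]=S\pm\zeta T,$$
where $\zeta=\E_p[g\xi^2]/T$ satisfies $|\zeta|\le10^{-7}$. With
$$d_1=2\theta t+\lambda\zeta, \ \ \ \ \ d_2=2\lambda\theta t+\zeta,$$
we get
$$T^{-1/4}\Phi^\pm\le(r_1\pm d_1+\theta t^2)^{1/4}+(r_2\pm d_2+\lambda\theta t^2)^{1/4}.$$
Both $|d_1|$ and $|d_2|$ are at most $10^{-6}=\lambda/100$, so Lemma \ref{root} applies to both terms. It yields
\begin{equation}\label{case1}
T^{-1/4}\Big(\frac{\Phi^++\Phi^-}2-\Phi\Big)\le0.253\,\theta t^2\big(r_1^{-3/4}+\lambda r_2^{-3/4}\big)-\frac3{32}(1+\lambda)^{-7/4}(d_1^2+d_2^2).
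\end{equation}
In the first term, $r_1^{-3/4}+\lambda r_2^{-3/4}\le1+\lambda^{1/4}=1.1$. For the second term, note that $d_1-\lambda d_2=2\theta t(1-\lambda^2)$ does not depend on $\zeta$. Hence, by the Cauchy--Schwarz inequality,
$$d_1^2+d_2^2\ge\frac{4\theta^2t^2(1-\lambda^2)^2}{1+\lambda^2}\ge3.99\,\theta^2t^2.$$
The right-hand side of (\ref{case1}) is thus at most $(0.279\,\theta-0.37\,\theta^2)t^2\le-0.08\,t^2$, and so
$$\frac{\Phi^++\Phi^-}2\le\Phi-0.08\,\gamma^2T^{5/4}.$$

\noindent\textit{Case 2: $\theta<0.99$.} Now $\|\eta_0\|^2>0.01\,T$. Take $h=\gamma\eta_0$. By Lemma \ref{split} we have $\|h\|_\infty\le\frac12$ and $\|h\|^2\le T$, so $h$ is admissible. Passing from $q$ to $(1\pm h)q$ changes $x$ into $x\pm Mh$, up to a constant, and leaves $y$ unchanged. Consequently
$$\frac{S^++S^-}2=S+\|Mh\|^2\le S+\kappa\gamma^2T\|\eta_0\|^2,$$
$$\frac{T^++T^-}2=T-\langle h,\eta\rangle^2=T-\gamma^2\|\eta_0\|^4\le T-0.01\,\gamma^2T\|\eta_0\|^2.$$
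At the point $(S,T)$ the partial derivatives of $\Phi$ satisfy
$$0<\partial_S\Phi=\tfrac14T^{-3/4}\big(r_2^{-3/4}+\lambda r_1^{-3/4}\big)\le251\,T^{-3/4}, \ \ \ \ \ \partial_T\Phi\ge\tfrac14T^{-3/4}r_1^{-3/4}\ge0.24\,T^{-3/4}.$$
A concave function lies below its tangent plane, which gives
$$\frac{\Phi^++\Phi^-}2\le\Phi+\gamma^2T^{1/4}\|\eta_0\|^2(251\kappa-0.0024)\le\Phi-2\cdot10^{-5}\gamma^2T^{5/4}.$$

Since $\Phi\le3T^{1/4}$ and $D=T$, the assertion holds in both cases with $c=10^{-6}\gamma^2$. \qed

\bigskip

The next example shows the mechanism of Case 1 in its simplest form.

\begin{exe} Let $U=V=\{-1,1\}$ with uniform weights, and let $f(u,v)=\frac12+\sigma v+\frac14uv$ for a small $\sigma>0$. Then $S=0$ and $T=\sigma^2$. If the second expert announces his opinion, then $S$ jumps to $\frac1{16}$ and the disagreement becomes much larger. If instead the first expert applies the tilt $g(u)=4\sigma u$, then $S$ stays zero, while $T$ becomes $0$ or $4\sigma^2$ with equal probabilities. The mean of $T$ doubles, but the mean of $T^{1/4}$ is divided by $\sqrt2$.
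\end{exe}

\section{The information cost of agreement}

We first pass to finite $\sigma$-fields. Let $F=\Pb(A|\G\vee\Hh)$. Given finite $\sigma$-fields $\G'\subset\G$ and $\Hh'\subset\Hh$, we write $\mathbf{u}$ and $\mathbf{v}$ for their random atoms. We discard atoms of probability zero and put
$$f(\mathbf{u},\mathbf{v})=\Pb(A|\G'\vee\Hh').$$
The union of all such $\sigma$-fields $\G'\vee\Hh'$ is an algebra generating $\G\vee\Hh$. So we can choose $\G'$ and $\Hh'$ to make $\|F-f(\mathbf{u},\mathbf{v})\|_2$ as small as we wish.

\begin{prop}\label{finite} Let $\G$ and $\Hh$ be independent, and suppose that in a conversation the experts use only $\mathbf{u}$ and $\mathbf{v}$. Then
$$\big\|X_\Pi-\E\big(f(\mathbf{u},\mathbf{v})|\mathbf{u},\Pi\big)\big\|_2\le\|F-f(\mathbf{u},\mathbf{v})\|_2,$$
and similarly for $Y_\Pi$. Moreover, $\mathcal{I}(\Pi)=I(\Pi\,;\mathbf{u},\mathbf{v})$.
\end{prop}
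\noindent\textit{Proof}: The coins are independent of $A$, $\G$ and $\Hh$, so $X_\Pi=\E(F|\G,\Pi)$. The conditional probability of any fixed transcript given $\G\vee\Hh$ is a function of $\mathbf{u}$ times a function of $\mathbf{v}$. This proves the last claim, and also shows that $\G$ and $\Hh$ remain independent given $\Pi$. In particular, the conditional law of $\mathbf{v}$ given $(\G,\Pi)$ depends only on $\Pi$. Hence $\E(f(\mathbf{u},\mathbf{v})|\G,\Pi)=\E(f(\mathbf{u},\mathbf{v})|\mathbf{u},\Pi)$, and the inequality holds because conditional expectation is a contraction in $L^2$. \qed

\bigskip

Next we describe the \emph{basic conversation} for a finite model $(f,p_0,q_0)$, where $p_0$ and $q_0$ are the laws of the independent variables $\mathbf{u}$ and $\mathbf{v}$. Suppose that after $j$ steps the conditional law of $(\mathbf{u},\mathbf{v})$ given the transcript is $p_j\otimes q_j$. The current opinions about $f$ are then the degrees $x(\mathbf{u})$ and $y(\mathbf{v})$ for these weights. Let $S_j,T_j,D_j,\Phi_j$ be the corresponding quantities, and apply Theorem \ref{graph}, with a choice of function agreed in advance for each pair of weights.

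If the theorem gives a function $g$ on $U$, then the first expert sends a sign $s\in\{-1,1\}$ with probability $\frac12(1+sg(\mathbf{u}))$. Given the previous transcript, each sign has probability $\frac12$. By Bayes' formula the new conditional law is $p_{j+1}\otimes q_{j+1}$, with
$$p_{j+1}=(1+sg)p_j, \ \ \ \ \ q_{j+1}=q_j.$$
These weights are again strictly positive. If the theorem gives a function on $V$, then the second expert acts in the same way. Put
$$L=c^{-1}\log\big(16\,\eps^{-5/2}\big).$$
The conversation stops at the first time $J$ at which $D_J\le\eps^2/8$ or $\sum_{j<J}D_j\ge L$.

\begin{prop}\label{basic} For every sequence of signs we have
\begin{equation}\label{budget}\sum_{j<J}D_j\le L+1 \ \ \ \ \text{and} \ \ \ \ J\le R:=\big\lceil 8(L+1)\eps^{-2}\big\rceil.\end{equation}
Moreover, $\E(S_J+T_J)\le\eps^2/2$.
\end{prop}
\noindent\textit{Proof}: For $j<J$ we have $\eps^2/8<D_j\le\frac14$, which gives (\ref{budget}). By Theorem \ref{graph} and the inequality $(1-z)e^z\le1$, the process
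$$\Phi_j\exp\Big(c\sum_{i<j}D_i\Big),$$
stopped at $J$, is a nonnegative supermartingale. Its initial value is at most $2$. On the event $\{D_J>\eps^2/8\}$ we have $\Phi_J\ge D_J^{1/4}\ge\sqrt\eps/2$ and $\sum_{i<J}D_i\ge L$, so its final value is at least $8\eps^{-2}$. By Markov's inequality this event has probability at most $\eps^2/4$. Since always $S_J+T_J\le\frac12$, we conclude that
$$\E(S_J+T_J)\le\frac{\eps^2}4+\frac12\cdot\frac{\eps^2}4\le\frac{\eps^2}2. \eqno\square$$

\medskip

\noindent\textbf{Proof of Theorem \ref{info}}: Choose $\G',\Hh'$ with $\|F-f(\mathbf{u},\mathbf{v})\|_2\le\eps/20$ and run the basic conversation. By (\ref{ST}) and Propositions \ref{finite} and \ref{basic},
$$\|X_\Pi-Y_\Pi\|_2\le\frac{\eps}{\sqrt2}+\frac{2\eps}{20}\le\eps.$$
Consider the step taken at time $j$, say by the first expert. Conditionally on the previous transcript, the mutual information between her sign and $(\mathbf{u},\mathbf{v})$ equals
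$$\frac12\sum_{s=\pm1}\E_{p_j}\big[(1+sg)\log(1+sg)\big]\le\frac12\sum_{s=\pm1}\E_{p_j}\big[(1+sg)sg\big]=\E_{p_j}g^2\le D_j.$$
The chain rule for mutual information and (\ref{budget}) now give
$$\mathcal{I}(\Pi)\le\E\sum_{j<J}D_j\le L+1\le C\log(1/\eps). \eqno\square$$

\medskip

The following example is a version of the lower bound in \cite{Aar}. It shows that the logarithmic terms in Theorems \ref{info} and \ref{many} are necessary.

\begin{exe}\label{sharp} Let $W$ be uniform on $[0,1]$, let $\G=\sigma(W)$ and $\Pb(A|\G)=W$, and let $\Hh$ be trivial. After any conversation, $X_\Pi=W$ and $Y_\Pi=\E(W|\Pi)$. The differential entropy of $W$ is zero, and Gaussian laws maximize entropy for a given variance. So if $\E(X_\Pi-Y_\Pi)^2\le\eps^2$, then
$$I(\Pi\,;W)\ge-\tfrac12\log(2\pi e\,\eps^2)\ge\log(1/\eps)-2.$$
For $N$ independent copies of this model we have $I(\Pi\,;W_1,\dots,W_N)\ge\sum_iI(\Pi\,;W_i)$. Public coins carry no information, so a conversation as in Theorem \ref{many} must have length at least $N(\log(1/\eps)-2)$.
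\end{exe}

\section{Agreement on many questions}

For the usual communication tasks, information cost governs the amortized number of bits \cite{BR}. That principle cannot simply be quoted here. Our experts condition on everything they hear, so a compression scheme which reproduces the transcript but leaks something else may destroy the agreement. We need a scheme that preserves the conditional laws. The likelihood encoder does this, by the soft covering argument of Wyner \cite{Wyn} and Cuff \cite{Cuff}. We give the short proof of the version we use. Below, $\|\cdot\|_1$ is the $\ell^1$ distance between laws on a finite set.

\bigskip

\noindent\textbf{Proof of Theorem \ref{many}}: By independence, $\Pb(A_i|\G\vee\Hh)=\Pb(A_i|\G_i\vee\Hh_i)$. Approximate this variable within $\eps/20$ in $L^2$ by a finite model $f_i(\mathbf{u}_i,\mathbf{v}_i)$, as in Section 3. Put $\mathbf{u}=(\mathbf{u}_i)_{i\le N}$ and $\mathbf{v}=(\mathbf{v}_i)_{i\le N}$. Then $\Pb(A_i|\mathbf{u},\mathbf{v})=f_i(\mathbf{u}_i,\mathbf{v}_i)$, so Proposition \ref{finite} applies to each $A_i$, and its proof is unaffected by public coins.

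We simulate the $N$ basic conversations in parallel. Split each of the $R$ possible steps into two slots, one for each expert, so that there are $2R$ slots in total. The experts keep a public record of weights $(p^i,q^i)$ for each question $i$, starting from the laws of $\mathbf{u}_i$ and $\mathbf{v}_i$. Let
$$\tau=\frac{\eps^2}{800R}.$$

Consider a slot of the first expert; those of the second are symmetric. If the $i$-th basic conversation requires her to speak at this step, let $g_i$ be the function it prescribes for the recorded weights. Otherwise put $g_i=0$. Define
$$\chi=\sum_{i=1}^N\E_{p^i}\,g_i^2,$$
and let $K$ be the smallest power of two with $K\ge e^\chi\tau^{-2}$. The slot consists of three operations.
\begin{enumerate}
\item The public coins generate independent uniform vectors $s^1,\dots,s^K\in\{-1,1\}^N$. Put
$$\ell_k(u)=\prod_{i=1}^N\big(1+s_i^kg_i(u_i)\big), \ \ \ \ \ \bar\ell(u)=\frac1K\sum_{k=1}^K\ell_k(u).$$
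\item The first expert chooses an index $k$ with probability $\ell_k(\mathbf{u})/(K\bar\ell(\mathbf{u}))$, and sends it using $\log_2K$ bits.
\item For each $i$, the recorded weight $p^i$ is replaced by $(1+s^k_ig_i)p^i$.
\end{enumerate}

For each question, the record follows some path of its basic conversation. By (\ref{budget}), the sum of $\chi$ over all slots is therefore at most $N(L+1)$. The total length is at most
$$N(L+1)\log_2e+2R\big(1+2\log_2(1/\tau)\big),$$
which is bounded by (\ref{length}).

It remains to compare the recorded weights with the true conditional laws. Let $\Pi_j$ be the transcript after $j$ slots, including the public coins, and let $P_j$ be the law of $(\Pi_j,\mathbf{u},\mathbf{v})$. We define an ideal law $Q_j$ on the same set. Under $Q_j$, the vectors $s^1,\dots,s^K$ are generated as above, but every index $k$ is chosen uniformly at random. Given $\Pi_j$, the pair $(\mathbf{u},\mathbf{v})$ has law $p\otimes q$, where $p=\bigotimes_ip^i$ and $q=\bigotimes_iq^i$ are the recorded weights. We claim that
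\begin{equation}\label{TV}\|P_j-Q_j\|_1\le j\tau.\end{equation}

Clearly $P_0=Q_0$. Let $Q_j'$ be the law obtained by running the $j$-th slot of the real conversation starting from $Q_{j-1}$. Applying the same Markov kernel to two laws does not increase their distance, so $\|P_j-Q_j'\|_1\le\|P_{j-1}-Q_{j-1}\|_1$. Now fix $\Pi_{j-1}$, with recorded weights $p$ and $q$, and fix $s^1,\dots,s^K$. These data have the same law under $Q_j'$ and $Q_j$. The conditional probabilities of $(u,v,k)$ under the two laws are, respectively,
$$p(u)q(v)\frac{\ell_k(u)}{K\bar\ell(u)} \ \ \ \ \text{and} \ \ \ \ p(u)q(v)\frac{\ell_k(u)}K.$$
Their $\ell^1$ distance is $\E_p|1-\bar\ell\,|$. For fixed $u$, the variables $\ell_k(u)$ are independent, with mean $1$ and second moment $\prod_i(1+g_i(u_i)^2)$. Averaging over $s^1,\dots,s^K$ and using the Cauchy--Schwarz inequality, we get
$$\E\,\E_p|1-\bar\ell\,|\le\Big(\frac1K\prod_{i=1}^N\big(1+\E_{p^i}\,g_i^2\big)\Big)^{1/2}\le\Big(\frac{e^\chi}K\Big)^{1/2}\le\tau.$$
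Thus $\|Q_j'-Q_j\|_1\le\tau$, and (\ref{TV}) follows by induction.

Write $P=P_{2R}$, $Q=Q_{2R}$ and $\rho=\|P-Q\|_1\le\eps^2/400$. Fix a question $i$, abbreviate $f_i=f_i(\mathbf{u}_i,\mathbf{v}_i)$, and put
$$\tilde X=\E_Q(f_i|\mathbf{u},\Pi), \ \ \ \ \ \tilde Y=\E_Q(f_i|\mathbf{v},\Pi).$$
These are the degrees of $\mathbf{u}_i$ and $\mathbf{v}_i$ for the final recorded weights. Under $Q$ the selected vector $s^k$ is uniform and independent of the earlier transcript in every slot. So the record of question $i$ has exactly the law that it has in the basic conversation. By (\ref{ST}) and Proposition \ref{basic},
$$\E_P(\tilde X-\tilde Y)^2\le\E_Q(\tilde X-\tilde Y)^2+\rho\le\frac{\eps^2}2+\rho.$$

Next, let $X'=\E_P(f_i|\mathbf{u},\Pi)$ and $\varphi=\operatorname{sgn}(X'-\tilde X)$. As $\varphi$ is a function of $(\mathbf{u},\Pi)$ and $|f_i-\tilde X|\le1$, we have
$$\E_P(X'-\tilde X)^2\le\E_P|X'-\tilde X|=\E_P\big[\varphi\,(f_i-\tilde X)\big]\le\E_Q\big[\varphi\,(f_i-\tilde X)\big]+\rho=\rho.$$
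The same estimate holds for the second expert. Combining these bounds with Proposition \ref{finite}, we obtain
$$\big\|\Pb(A_i|\G,\Pi)-\Pb(A_i|\Hh,\Pi)\big\|_2\le\Big(\frac{\eps^2}2+\rho\Big)^{1/2}+2\sqrt\rho+\frac{2\eps}{20}\le\eps,$$
as required. \qed

\end{document}
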